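# A parametrized spin-precessing inspiral-merger-ringdown model with an exact and independently deformable remnant spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

Parametrized waveforms test general relativity (GR) by letting the quasinormal modes (QNMs) of a merger remnant depart from their Kerr values. For precessing binaries, the `pSEOBNRv5PHM` model does this in a coprecessing frame. Its deviation parameters therefore move several remnant-frame frequencies at once, and its waveform jumps between prograde and retrograde remnants. We construct a closed-form model that removes both problems and needs no new calibration. Its late-time spectrum consists exactly of the 32 fundamental QNMs with $2\le\ell\le5$ and their mirror modes, and each QNM can be deformed separately. The model is smooth across the prograde-retrograde transition and reproduces the modes of `pSEOBNRv5PHM` for aligned spins. Using a rotational invariant, we prove that no choice of postmerger Euler angles yields a generic QNM superposition with the coprecessing mode content of current `SEOBNR` models. We also derive what the existing test measures in an idealized least-squares fit. At a tilt $\beta$ between orbit and remnant spin, it recovers a sky-averaged fraction $\cos^8(\beta/2)$ of a deviation in the $(2,2,0)$ damping time. With the setting recommended for prograde binaries, its response to a common frequency shift vanishes at $\beta=60^\circ$ and then changes sign. All results are analytical, and we report no new observational bounds.

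## I. Introduction

The remnant of a binary black-hole merger radiates QNMs whose frequencies and damping times are fixed in GR by its mass and spin. The `pSEOBNR` analysis tests this prediction by freeing these quantities inside an effective-one-body inspiral-merger-ringdown waveform [1–3].

Pompili, Maggio, Silva and Buonanno extended the analysis to precessing spins with `pSEOBNRv5PHM` [4], which is built on `SEOBNRv5PHM` [5, 6]. They showed that neglecting precession can mimic a violation of GR. The `pSEOBNR` test has since been applied to the GWTC-4.0 and GWTC-5.0 catalogs [7, 8] and to GW250114 [9]. A parametrized model with eccentricity and precession is also available [10]. The GR baselines have gained equatorial asymmetries [11], generic orbits [12] and a more accurate aligned-spin merger [13].

These precessing models obtain the ringdown by "twisting up" coprecessing-frame modes with a time-dependent rotation. In the `SEOBNR` models the rotation rate is the difference of two QNM frequencies [14, 15]. Reference [4] notes three consequences:

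1. A deviation in one QNM spreads to other modes of the same $\ell$.
2. The prescription may fail when the $(2,0,0)$ QNM is strongly excited.
3. The waveform is discontinuous between prograde and retrograde remnants, and QNM deviations amplify the jump.

The last problem is handled in Ref. [4] by a switch that is set for each event after a preliminary GR analysis.

In this work we construct a model free of all three limitations, and we show that better Euler angles alone could not have produced it. We resolve each coprecessing mode into remnant-frame harmonics at merger, and let each piece follow the calibrated aligned-spin ansatz toward its own QNM frequency.

Several ingredients are known. Early precessing `SEOBNR` models attached a sum of QNMs in the remnant frame [16], before the present calibrated ansatz [5, 17] was adopted. The picture of precessing QNM amplitudes as rotated aligned-spin amplitudes appears in Refs. [18, 19], and Ref. [19] studies it with numerical relativity (NR). Ringdown-only templates with fitted precessing amplitudes have been applied to data [20]. Euler angles that reproduce two complex QNM frequencies are discussed in Refs. [15, 21]. Our contributions are the complete parametrized waveform, the obstruction to twisting up, and the response formulas.

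We have not compared the model with NR simulations or analyzed data. We establish its spectrum and regularity, but not the accuracy of its QNM amplitudes.

Section II reviews the baseline, constructs the model and derives its properties. Section III compares it with twisted-up waveforms. Section IV computes the response of the existing test, and Sec. V concludes. We set $G=c=1$.

## II. The parametrized waveform model

We collect the modes $h_{\ell m}$ with $2\le\ell\le5$ into a vector $h$, with unit vectors $e_{\ell m}$. Unless stated otherwise, the $z$-axis lies along the remnant spin $\boldsymbol\chi_f$. Rotations act through $D^\ell_{mk}=e^{-im\alpha}d^\ell_{mk}(\beta)e^{-ik\gamma}$, and parity [22] acts as

$$(\mathcal Ph)_{\ell m}=(-1)^{\ell+m}h^*_{\ell,-m}.\tag{2.1}$$

The map $\mathcal P$ is an antilinear, norm-preserving involution. It commutes with rotations because $D^{\ell*}_{mk}=(-1)^{m-k}D^\ell_{-m,-k}$.

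We write the fundamental QNM frequencies as $\sigma_{\ell m}=\omega_{\ell m}-i\Gamma_{\ell m}$, with $\omega_{\ell m}=2\pi f_{\ell m0}>0$ and $\Gamma_{\ell m}=1/\tau_{\ell m0}$. Negative $m$ labels the counter-rotating modes. Parity maps each QNM to a mirror mode of frequency $-\sigma^*_{\ell m}$.

As in Ref. [5], we keep the leakage of a spheroidal harmonic into the next higher spherical one. The angular pattern of a QNM is then

$$S_{\ell m}=e_{\ell m}+r_{\ell m}(\chi_f)\,e_{\ell+1,m},\qquad r_{5m}=0,\tag{2.2}$$

where $r_{\ell m}$ is a ratio of Kerr mixing coefficients [23]. It vanishes at zero spin, and a rotation by $\pi$ about the $y$-axis gives $r_{\ell,-m}(\chi)=-r_{\ell m}(-\chi)$. The $S_{\ell m}$ form a basis, since Eq. (2.2) is unit triangular.

### A. Overview of the `pSEOBNRv5PHM` merger-ringdown

#### 1. Coprecessing-frame modes

The baseline has seven coprecessing *channels*,

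$$j=(\ell_j,k)\in\{(2,2),(2,1),(3,3),(3,2),(4,4),(4,3),(5,5)\}.\tag{2.3}$$

Time $t$ is measured from the attachment of the merger-ringdown. Each channel follows the ansatz of Ref. [5], also given in Eqs. (45) and (46) of Ref. [11]. Solving its continuity conditions for an arbitrary $\sigma=\omega-i\Gamma$ gives

$$F_j(\sigma;t)=\big[a_j+(\dot a_j+\Gamma a_j)g_j\big]\,e^{-\Gamma t}\,e^{-i[\Phi_j+\omega(t-\theta_j)+\varpi_j\theta_j]},\tag{2.4}$$

with

$$g_j(t)=\frac{\cosh^2c_2}{c_1}\big[\tanh(c_1t+c_2)-\tanh c_2\big],\qquad \theta_j(t)=\frac{1+b_2}{b_1b_2}\ln\frac{1+b_2}{1+b_2e^{-b_1t}}.$$

Here $a_j,\dot a_j,\Phi_j,\varpi_j$ are the amplitude, its derivative, the phase and the frequency at attachment. The coefficients $c_1>0$, $c_2$, $b_1>0$ and $b_2>-1$ are calibrated to NR for each channel.

Both $g_j$ and $\theta_j$ start from zero with unit slope and tend exponentially to constants, and $0\le\theta_j\le t$. Hence $F_j$ and $\partial_tF_j$ are independent of $\sigma$ at $t=0$. We also have

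$$F_j(\sigma+x;t)=e^{-ix(t-\theta_j)}F_j(\sigma;t)\qquad(x\in\mathbb R),\tag{2.5}$$

$$F_j(\sigma;t)=e^{-i\sigma t}\big[C_j(\sigma)+O(e^{-\kappa t})\big],\tag{2.6}$$

for some $\kappa>0$. Equation (2.6) may be differentiated with respect to $\omega$ and $\Gamma$.

The angular pattern of a channel is $v_j=e_{\ell_jk}+\bar r_j\,e_{\ell_j+1,k}$. For $j=(2,2)$ and $(3,3)$ the baseline takes $\bar r_j=r_{\ell_jk}(\epsilon\chi_f)$, and otherwise $\bar r_j=0$. The sign $\epsilon=\pm1$ distinguishes prograde from retrograde remnants. The $(3,2)$ and $(4,3)$ channels describe what remains of those modes after this mixing is subtracted.

#### 2. Remnant-frame spectrum

Let $D_0=D(\alpha_0,\beta,\gamma_0)$ be the orientation of the coprecessing frame at attachment. We identify its axis with the orbital angular momentum, so that $\epsilon=\operatorname{sgn}\cos\beta$. The waveform for $t\ge0$ is

$$h=\sum_j\big[u_j+(-1)^k\mathcal Pu_j\big],\tag{2.7}$$

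where the second term supplies the negative-$k$ modes. In the baseline,

$$u_j^{\rm base}=F_j(\sigma_j^{\rm CP};t)\,D(\alpha_0+\Omega_\epsilon t,\ \beta,\ \gamma_0-\Omega_\epsilon t\cos\beta)\,v_j,\tag{2.8}$$

with

$$\Omega_+=\omega_{22}-\omega_{21},\qquad\Omega_-=\omega_{2,-1}-\omega_{2,-2},\qquad\sigma_j^{\rm CP}=\sigma_{\ell_j,\epsilon k}-\epsilon k(1-|\cos\beta|)\Omega_\epsilon .$$

The switch `omega_prec_deviation` decides whether deviations enter $\Omega_\epsilon$ ("on") or not ("off").

Two conventions need comment. The shift in $\sigma_j^{\rm CP}$ is printed in Ref. [4] without the factor $\epsilon$. We include it in the baseline's favor, since otherwise even its leading retrograde frequency would be displaced. Also, the $(5,5)$ channel is attached $10M$ before the others, where $M$ is the total mass. For that channel we refer $t$, $D_0$ and $\beta$ to its own attachment time, and we omit it from comparisons with the precessing baseline.

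Now expand

$$D_0v_j=\sum_{\ell,m}B^j_{\ell m}S_{\ell m},\qquad B^j_{\ell m}=(D_0v_j)_{\ell m}-r_{\ell-1,m}B^j_{\ell-1,m},\tag{2.9}$$

where terms with indices out of range are zero. The rotation in Eq. (2.8) multiplies the $(\ell,m)$ term by $e^{-i(m-k\cos\beta)\Omega_\epsilon t}$. Equation (2.5) then gives the exact identity

$$u_j^{\rm base}=\sum_{\ell,m}B^j_{\ell m}\,e^{-i(m-k\cos\beta)\Omega_\epsilon\theta_j}\,F_j(\lambda_{jm};t)\,S_{\ell m},\tag{2.10}$$

$$\lambda_{jm}=\sigma_{\ell_j,\epsilon k}+(m-\epsilon k)\,\Omega_\epsilon.\tag{2.11}$$

In the remnant frame, each channel therefore rings at equally spaced frequencies with one common damping time.

### B. Construction of the parametrized waveform model

We give every fundamental QNM, including those with $m\le0$, its own deviations:

$$\sigma_{\ell m}=\omega^{\rm GR}_{\ell m}(1+\delta f_{\ell m0})-\frac{i\,\Gamma^{\rm GR}_{\ell m}}{1+\delta\tau_{\ell m0}},\qquad \delta f_{\ell m0},\ \delta\tau_{\ell m0}>-1.\tag{2.12}$$

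To eliminate $\epsilon$, we fix a smooth function $w(\cos\beta)\in[0,1]$ that equals 1 for $\cos\beta\ge0$ and 0 for $\cos\beta\le-1/2$. We set

$$\bar\Omega=w\,\Omega_+^{\rm GR}+(1-w)\,\Omega_-^{\rm GR},\qquad \bar r_j=w\,r_{\ell_jk}(\chi_f)+(1-w)\,r_{\ell_jk}(-\chi_f),\tag{2.13}$$

the second relation applying to $j=(2,2)$ and $(3,3)$. The choice of $w$ affects amplitudes and transients of retrograde systems, but no late-time frequency.

The model is Eq. (2.7) with

$$\boxed{\,u_j(t)=\sum_{\ell,m}B^j_{\ell m}\,e^{-i(m-k\cos\beta)\bar\Omega\,\theta_j(t)}\,F_j(\sigma_{\ell m};t)\,S_{\ell m}.\,}\tag{2.14}$$

The waveform before attachment is unchanged, so the 17 inspiral and merger deviation parameters of Ref. [4] carry over. The number of QNM parameters grows from 14 to 64.

The model has five properties.

1. **Exact spectrum.** There are constants $A^\pm_{\ell m}$ such that
$$h=\sum_{\ell,m}\big[H^+_{\ell m}S_{\ell m}+\mathcal P(H^-_{\ell m}S_{\ell m})\big],\qquad H^\pm_{\ell m}=e^{-i\sigma_{\ell m}t}\big[A^\pm_{\ell m}+O(e^{-\kappa t})\big].\tag{2.15}$$
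At all $t\ge0$, the parameters $\delta f_{\ell m0}$ and $\delta\tau_{\ell m0}$ affect only the term $(\ell,m)$.

2. **Independent deviations.** Suppose that $0<\beta<\pi$ and that $C_{(\ell,\ell)}(\sigma_{\ell m})\ne0$ for all $\ell,m$. Then the derivatives of $h$ with respect to the 64 parameters are linearly independent over the reals, except at finitely many values of the orbital phase at attachment.

3. **Smoothness.** For $0<|\boldsymbol\chi_f|<1$, the waveform in a fixed inertial frame depends smoothly on the remnant mass and spin vector, the frame orientation at attachment, the data in Eq. (2.4) and the deviations. This includes $\beta=\pi/2$. It extends continuously to $\boldsymbol\chi_f=0$ if the deviations have limits there that do not depend on $m$.

4. **Attachment.** The values $h(0)$ and $\dot h(0^+)$ do not depend on the QNM deviations. The waveform joins the inspiral continuously, and for prograde remnants $\dot h(0^+)$ equals that of the GR baseline.

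5. **Aligned spins.** At $\beta=0$ and $\beta=\pi$, all modes contained in `pSEOBNRv5PHM` are reproduced exactly, for arbitrary deviations. At $\beta=\pi$, its parameters labeled $(\ell,k)$ correspond to ours labeled $(\ell,-k)$.

Property 2 says that the parameters are not redundant. It does not say that all are measurable at current sensitivity. One may free a single pair, tie several together, or insert the spectrum predicted by a specific theory.

A conservative variant is available when exact agreement with `SEOBNRv5PHM` in GR is preferred. Take $w$ to be the step function of $\cos\beta$, and replace $\sigma_{\ell m}$ in Eq. (2.14) by $\lambda^{\rm GR}_{jm}+\sigma_{\ell m}-\sigma^{\rm GR}_{\ell m}$, keeping its imaginary part negative. By Eq. (2.10), this variant equals the baseline at zero deviation, and each parameter still acts on one harmonic. It inherits the baseline's GR spectrum and GR discontinuity.

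### C. Derivation of the properties

*Property 1.* Let $H^j_{\ell m}$ be the coefficient of $S_{\ell m}$ in Eq. (2.14). Then $H^\pm_{\ell m}=\sum_j(\pm1)^kH^j_{\ell m}$. Since $\theta_j$ converges exponentially, Eq. (2.6) gives Eq. (2.15). The quantities $B^j_{\ell m}$, $\bar\Omega$, $\theta_j$ and $S_{\ell m}$ contain no QNM deviation, so $H^\pm_{\ell m}$ depends on the deviations only through $\sigma_{\ell m}$.

*Property 2.* A shift $\varphi$ of the orbital phase multiplies channel $j$ by $e^{-ik\varphi}$, so $A^+_{\ell m}$ is a polynomial in $e^{-i\varphi}$. By Eq. (2.9), only channels with $\ell_j\le\ell$ contribute to it. The power $e^{-i\ell\varphi}$ therefore comes from the channel $(\ell,\ell)$ alone. Its coefficient has modulus $|C_{(\ell,\ell)}(\sigma_{\ell m})|\,d^\ell_{m\ell}(\beta)$, where

$$d^\ell_{m\ell}(\beta)=\binom{2\ell}{\ell-m}^{1/2}\cos^{\ell+m}\frac\beta2\,\sin^{\ell-m}\frac\beta2>0.\tag{2.16}$$

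Thus every $A^+_{\ell m}$ is nonzero outside a finite set of phases.

Suppose that variations $\delta\sigma_{\ell m}=z_{\ell m}$, not all zero, give $\delta h\equiv0$. We have

$$\delta H^\pm_{\ell m}=t\,e^{-i\sigma_{\ell m}t}\big[-iz_{\ell m}A^\pm_{\ell m}+O(|z_{\ell m}|/t)\big].$$

Let $\Gamma_*$ be the smallest damping rate among the modes with $z_{\ell m}\ne0$. Then $e^{\Gamma_*t}\delta h/t$ is a finite sum of undamped exponentials plus terms that tend to zero. Such a sum tends to zero only if it vanishes identically.

Because all $\omega_{\ell m}>0$, the direct and mirror terms have frequencies of opposite sign and vanish separately. The $S_{\ell m}$ are independent, so $z_{\ell m}A^+_{\ell m}=0$ for every mode with damping rate $\Gamma_*$. This is a contradiction.

*Property 3.* The Kerr quantities $\sigma^{\rm GR}_{\ell m}$ and $r_{\ell m}$ are smooth functions of the spin. Near any $\boldsymbol\chi_f\ne0$, the remnant frame can be chosen smoothly. The result does not depend on its $x$-axis, because each $S_{\ell m}$ has a definite azimuthal number. Equation (2.14) involves the orientation only through the matrix $D_0$ and $\cos\beta$. Both are smooth, even where the Euler angles are singular, and $\epsilon$ does not appear.

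As $\chi_f\to0$ we have $r_{\ell m},\bar r_j,\bar\Omega\to0$ and $\sigma_{\ell m}\to\sigma_\ell$. The sum over $m$ can then be performed, and $u_j\to F_j(\sigma_{\ell_j};t)\,D_0e_{\ell_jk}$ uniformly in the spin direction. Expressed in a fixed frame, this limit makes no reference to that direction.

*Property 4.* Since $F_j$ and $\partial_tF_j$ are independent of $\sigma$ at $t=0$, they factor out of the sum. Equation (2.9) gives $u_j(0)=F_j(0)D_0v_j$, which is the inspiral value. With $\dot\theta_j(0)=1$, the derivative equals that of Eq. (2.10) with $\Omega_\epsilon$ replaced by $\bar\Omega$. For prograde remnants, $\bar\Omega=\Omega_+^{\rm GR}$.

*Property 5.* At $\beta=0$, only $m=k$ contributes and the phase factor in Eq. (2.14) is 1. For $j=(2,2)$ and $(3,3)$ we have $v_j=S_{\ell_jk}$, so $u_j=F_j(\sigma_{\ell_jk};t)D_0v_j$, as in the baseline.

The other channels give this same expression plus mixing terms of order $r$ in modes $(\ell,k)$ with $\ell>\ell_j$. None of those modes belongs to the list (2.3).

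At $\beta=\pi$ the argument is the same with $m=-k$. It uses $w=0$, $d^\ell_{mk}(\pi)=(-1)^{\ell-k}\delta_{m,-k}$ and $r_{\ell,-k}(\chi)=-r_{\ell k}(-\chi)$.

## III. Morphology of the parametrized waveform

We now focus on the $\ell=2$ part of the dominant channel $j=(2,2)$, and drop the labels $j$ and $\ell$. Here $B_m=D^2_{m2}(\alpha_0,\beta,\gamma_0)$. Writing $c=\cos(\beta/2)$ and $s=\sin(\beta/2)$, the fraction of the initial power in each QNM is

$$p_m(\beta)=|B_m|^2=\binom4{2-m}c^{2(2+m)}s^{2(2-m)}.\tag{3.1}$$

This is a binomial distribution in which $m$ has mean $2\cos\beta$ and variance $\sin^2\beta$.

### A. Comparison with `pSEOBNRv5PHM`

Table I evaluates Eq. (2.11) for a typical remnant spin. The prograde baseline misplaces the $m=0,-1,-2$ frequencies by about 4%, 13% and 28%. These modes carry $11/16$ of the power at $\beta=\pi/2$, where the baseline jumps to the retrograde column.

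**Table I.** Late-time frequencies in GR for $\chi_f=0.7$, in units of the inverse remnant mass. The Kerr values are from Ref. [24]. The last column gives $\partial\,{\rm Re}\,\lambda_m/\partial\omega_{22}$ for the prograde baseline. In our model this derivative is $\delta_{m2}$.

| $m$ | Kerr and Eq. (2.14) | Baseline, prograde | Baseline, retrograde | Switch off / on |
|---|---|---|---|---|
| 2 | $0.5326-0.0808i$ | $0.5326-0.0808i$ | $0.4578-0.0887i$ | 1 / 1 |
| 1 | $0.4551-0.0821i$ | $0.4551-0.0808i$ | $0.4208-0.0887i$ | 1 / 0 |
| 0 | $0.3941-0.0845i$ | $0.3776-0.0808i$ | $0.3838-0.0887i$ | 1 / −1 |
| −1 | $0.3468-0.0873i$ | $0.3001-0.0808i$ | $0.3468-0.0887i$ | 1 / −2 |
| −2 | $0.3098-0.0887i$ | $0.2226-0.0808i$ | $0.3098-0.0887i$ | 1 / −3 |

The $(2,1,0)$ QNM illustrates the difference. Since $p_1/p_2=4\tan^2(\beta/2)$, it is louder than the $(2,2,0)$ for $\beta\gtrsim53^\circ$. Yet the baseline parameter $\delta\tau_{210}$ never enters the dominant channel, and $\delta f_{210}$ does not enter it when the switch is off. An uninformative $(2,1,0)$ posterior obtained with the switch off therefore does not show that this QNM is weak. In Eq. (2.14), both parameters act on the whole $(2,1,0)$ QNM.

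To compare waveforms we use

$$\|h\|^2=\int_0^\infty dt\;\overline{|h_+-ih_\times|^2}.\tag{3.2}$$

The bar averages over the orbital phase and the observer's azimuth, at fixed inclination $\iota$ to the remnant spin. The azimuthal average removes cross terms between different $m$, and the phase average removes those between $u$ and $\mathcal Pu$. Since $|{}_{-2}Y_{2m}|^2\propto p_m(\iota)$, a waveform with components $u_m=B_my_m(t)$ has

$$\|h\|^2\propto\sum_mW_m\int_0^\infty|y_m|^2dt,\qquad W_m\propto p_m(\beta)\big[p_m(\iota)+p_{-m}(\iota)\big].\tag{3.3}$$

We normalize the weights by $\sum_mW_m=1$. If the norm is also averaged over $\cos\iota$, then $W_m=p_m(\beta)$.

For prograde remnants in GR, Eqs. (2.10) and (2.14) differ only through $\Delta_m=\sigma_m-\lambda_m$. The derivatives $\partial_\omega F$ and $\partial_\Gamma F$ are orthogonal in the complex plane, and their moduli do not depend on $\omega$. Integrating along the segment from $\lambda_m$ to $\sigma_m$ gives

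$$\frac{\|h-h^{\rm base}\|^2}{\|h^{\rm base}\|^2}\le T^2\sum_mW_m|\Delta_m|^2,\qquad T^2=\frac{\int dt\,\max_\Gamma\max\big(|\partial_\omega F|^2,|\partial_\Gamma F|^2\big)}{\int dt\,|F(\sigma_2;t)|^2},\tag{3.4}$$

where $\Gamma$ ranges over the interval spanned by the $\Gamma_m$.

For a pure exponential ($g=\theta=0$) with $\Gamma_m\ge\Gamma_2$, one has $T^2=1/(2\Gamma_2^2)$. The values of Table I then give sky-averaged bounds of $5\times10^{-5}$, $8\times10^{-4}$ and $1.5\times10^{-2}$ at $\beta=15^\circ$, $30^\circ$ and $60^\circ$. In this estimate, the dominant channel stays close to the NR-tested baseline at moderate tilts.

### B. An obstruction to twisting up

Call an $\ell=2$ waveform *twisted-up* if it has the form $D(R(t))\,h^{\rm CP}(t)$ with

$$h^{\rm CP}_{20}=0,\qquad h^{\rm CP}_{2,-1}=(h^{\rm CP}_{21})^*.\tag{3.5}$$

The rotation $R(t)$ and the functions $h^{\rm CP}_{2,\pm2}$ and $h^{\rm CP}_{21}$ are arbitrary. This class contains the models of Refs. [4, 6, 11, 12], with any recalibration of their modes or angles.

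Consider a QNM superposition

$$h=u+\mathcal Pu,\qquad u=\sum_mA_me^{-i\sigma_mt}e_m,\tag{3.6}$$

on any open time interval. We prove two statements.

- **(a)** For all spectra outside a finite union of proper real subspaces of $\mathbb C^5$, no superposition with $A_2A_1\ne0$ is twisted-up.
- **(b)** The superpositions with $A_m=A\,d^2_{m2}(\beta)$ are twisted-up for all $A\in\mathbb C$ and all $\beta$ if and only if the five complex frequencies are equally spaced.

The proof uses the mass-quadrupole part $q=(h+\mathcal Ph)/2$, which equals $h$ for Eq. (3.6). Set $x_m=q_m\binom{4}{2-m}^{-1/2}$ and define

$$\mathcal J(q)=\det\begin{pmatrix}x_2&x_1&x_0\\x_1&x_0&x_{-1}\\x_0&x_{-1}&x_{-2}\end{pmatrix}=\frac{q_2q_0q_{-2}}{\sqrt6}+\frac{q_1q_0q_{-1}}{2\sqrt6}-\frac{q_2q_{-1}^2+q_1^2q_{-2}}4-\frac{q_0^3}{6\sqrt6}.\tag{3.7}$$

This is the classical cubic invariant of a binary quartic [25], so rotations leave it unchanged. Conditions (3.5) imply $q_0=q_{\pm1}=0$ in the coprecessing frame. Hence *every twisted-up waveform has $\mathcal J=0$ at all times*.

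*Statement (a).* For Eq. (3.6), $\mathcal J$ is a finite sum of exponentials. Each frequency is a sum of three of the ten numbers $\sigma_m,-\sigma_m^*$, and different unordered triples are different real-linear functions of the spectrum. The triple $(\sigma_1,\sigma_1,-\sigma_2^*)$ arises only from $q_1^2q_{-2}$, with coefficient $-A_1^2A_2^*/4$. It can cancel only if $2\sigma_1-\sigma_2^*$ equals the sum of another triple. Each such equality defines a proper real subspace.

*Statement (b), necessity.* If $\mathcal J$ vanishes on an interval, it vanishes for all $t$ by analyticity. Apply the constant rotation $D(0,\beta,0)^{-1}$ and denote the result by $q'$. Then $q'(0)=Ae_2+A^*e_{-2}$, and Eq. (3.7) gives

$$\dot{\mathcal J}(0)=\frac{|A|^2}{\sqrt6}\,\dot q'_0(0)=\frac{2|A|^2}{\sqrt6}\,{\rm Im}(AX),\qquad X=\sum_md^2_{m0}\,d^2_{m2}\,\sigma_m.$$

We insert Eq. (2.16) together with $d^2_{\pm2,0}=\sqrt6c^2s^2$, $d^2_{\pm1,0}=\mp\sqrt6cs(c^2-s^2)$ and $d^2_{00}=c^4-4c^2s^2+s^4$. The result is

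$$X=\sqrt6c^2s^2\big[c^4(\sigma_2-2\sigma_1+\sigma_0)+2c^2s^2(\sigma_1-2\sigma_0+\sigma_{-1})+s^4(\sigma_0-2\sigma_{-1}+\sigma_{-2})\big].\tag{3.8}$$

Taking $A=1$ and $A=i$ forces $X=0$. The bracket is $c^4$ times a quadratic in $\tan^2(\beta/2)$. Three distinct tilts in $(0,\pi)$ therefore force all second differences to vanish.

*Statement (b), sufficiency.* Let $\sigma_m=\sigma_2-(2-m)\Delta$, and define $\alpha'(t)$ and $\beta'(t)$ by

$$e^{i\alpha'}\tan(\beta'/2)=e^{i\Delta t}\tan(\beta/2).$$

By Eq. (2.16), $u$ is a scalar multiple of $D(\alpha',\beta',0)e_2$, so $u+\mathcal Pu$ is twisted-up. These are the angles of Refs. [15, 21]. This completes the proof.

In the setting of (b), twisting up thus leaves only two of the five complex frequencies free. The Kerr spectrum of Table I has $\sigma_2-2\sigma_1+\sigma_0=0.0165-0.0011i$, so it is excluded. So is any equally spaced spectrum after a deviation in a single QNM. Appendix A turns the obstruction into a lower bound on the waveform error.

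Equation (2.14) evades the obstruction because it is not of the form (3.5). Viewed in a coprecessing frame, it generates the additional modes that the spectrum requires.

## IV. Parameter estimation on idealized signals

We now ask what the usual two-parameter test returns when the remnant has small shifts $\delta\omega_m$ and $\delta\Gamma_m$. The calculation is exact to first order in the shifts, under four assumptions:

- The remnant is prograde, and only the $\ell=2$ part of the dominant channel is kept.
- The signal is Eq. (2.14), expanded about $\sigma_m=\lambda^{\rm GR}_m$. This sets aside the GR differences $\Delta_m$, so that signal and template agree at zero deviation.
- The template is `pSEOBNRv5PHM` with only its $(2,2,0)$ parameters free.
- The fit minimizes the norm (3.2) of the residual, which corresponds to white noise.

Write $y_m=e^{-i(m-2\cos\beta)\Omega_+\theta}F(\sigma_m;t)$. At the reference point, $|y_m|=|F|$ does not depend on $m$. It has no zeros, because $\dot a=0$ at the amplitude peak and $g\ge0$. By Eq. (2.4), the signal changes by

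$$\delta y_m=y_m\big[G\,\delta\Gamma_m-i(t-\theta)\,\delta\omega_m\big],\qquad G(t)=\partial_\Gamma\ln|F|.\tag{4.1}$$

Let $\delta\hat\omega=\omega_{22}\,\delta f_{220}$ and $\delta\hat\Gamma=-\Gamma_{22}\,\delta\tau_{220}$ be the fitted shifts. By Eqs. (2.10) and (2.11), the template changes by $y_m[G\,\delta\hat\Gamma-iZ_m\,\delta\hat\omega]$, where

$$Z_m=\begin{cases}t-\theta&\text{switch off},\\(m-1)(t-\theta)+(m-2\cos\beta)\,\theta&\text{switch on}.\end{cases}\tag{4.2}$$

With $\langle Y\rangle=\int_0^\infty Y|F|^2dt$, the squared residual is proportional to

$$\sum_mW_m\Big[\langle G^2\rangle(\delta\Gamma_m-\delta\hat\Gamma)^2+\big\langle[(t-\theta)\delta\omega_m-Z_m\delta\hat\omega]^2\big\rangle\Big].$$

Its minimum lies at

$$\delta\hat\Gamma=\sum_mW_m\,\delta\Gamma_m,\qquad\delta\hat\omega=\frac{\sum_mW_m\langle(t-\theta)Z_m\rangle\,\delta\omega_m}{\sum_mW_m\langle Z_m^2\rangle}.\tag{4.3}$$

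### A. A deviation in the $(2,2,0)$ mode

The quantity reported as $\delta\tau_{220}$ is a weighted mean over five QNMs, for either setting of the switch. With the switch off, the same holds for the frequency. A deviation confined to the $(2,2,0)$ QNM is therefore reduced by the factor $W_2$. From Eq. (3.3),

$$W_2=\cos^8\frac\beta2\quad\text{(sky average)},\qquad W_2=\frac1{1+16x+36x^2+16x^3+x^4}\quad(\iota=\pi/2),\tag{4.4}$$

where $x=\tan^2(\beta/2)$. These factors do not depend on the calibration of the ansatz.

The test remains a valid null test in this setting. However, its interval must be divided by $W_2$ before it is read as a bound on the $(2,2,0)$ QNM alone.

### B. A common frequency shift

A shift $\delta\omega_m=\delta\omega$ is the form that any correction takes for a spherically symmetric remnant. It is therefore the leading term in an expansion in spin. With the switch off, Eq. (4.3) recovers it correctly.

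Reference [4] turns the switch on for events that are confidently prograde. In that case,

$$Z_m=(2\cos\beta-1)(t-\theta)+(m-2\cos\beta)\,t.$$

Using the mean and variance of Eq. (3.1), we obtain the sky-averaged response

$$\frac{\delta\hat\omega}{\delta\omega}=\frac{2\cos\beta-1}{(2\cos\beta-1)^2+K\sin^2\beta},\qquad K=\frac{\langle t^2\rangle}{\langle(t-\theta)^2\rangle}\ge1.\tag{4.5}$$

For every calibration, the response vanishes at $\beta=60^\circ$ and is negative for $60^\circ<\beta<90^\circ$. The cause is visible in Table I: raising $\omega_{22}$ at fixed $\omega_{21}$ lowers all baseline frequencies with $m\le0$.

**Table II.** Fraction of a true deviation returned by `pSEOBNRv5PHM`, from Eqs. (4.4) and (4.5). The last row is the upper bound obtained for $K=1$.

| Deviation | $\beta=15^\circ$ | $30^\circ$ | $45^\circ$ | $60^\circ$ |
|---|---|---|---|---|
| $(2,2,0)$ damping, sky average | 0.93 | 0.76 | 0.53 | 0.32 |
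| $(2,2,0)$ damping, $\iota=\pi/2$ | 0.78 | 0.43 | 0.20 | 0.09 |
| Common frequency shift, switch on | 1.00 | 0.93 | 0.62 | 0 |

Our model contains both kinds of signal, so it returns the full deviation when the corresponding parameter is freed. Table II does not rely on our treatment of the transient: it also holds for $g=\theta=0$, where the signal is a pure sum of QNMs.

## V. Conclusions

We have constructed a parametrized spin-precessing waveform in which each deviation parameter acts on one QNM of the remnant. It has the Kerr fundamental spectrum in GR, including the $m=0$ and counter-rotating modes. It is smooth between prograde and retrograde remnants, so no event-by-event switch is needed. It retains the inspiral, the calibration and the aligned-spin modes of `pSEOBNRv5PHM`.

The invariant (3.7) shows that a new Euler-angle prescription could not achieve this with the present coprecessing mode content. Equations (4.4) and (4.5) show that the distinction matters for a $(2,2,0)$ test at tilts of a few tens of degrees.

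Two limitations remain. The QNM amplitudes come from rotating an aligned-spin calibration, and their accuracy at large tilt has to be checked against NR. The response formulas hold the binary parameters fixed and assume white noise, so they should not be used to rescale published posteriors. New observational bounds will require a reanalysis of the events in Refs. [7, 8] with Eq. (2.14).

The antisymmetric modes of Ref. [11] use the same ansatz. They can be included as further channels, with the opposite sign in front of $\mathcal Pu_j$ in Eq. (2.7).

## Appendix A: Error floor for twisted-up waveforms

Vectors with $\mathcal Pq=q$ represent real symmetric trace-free tensors. Such a tensor can be diagonalized by a rotation, which sets $q_{\pm1}=0$. Write $q_0=\rho\sin\psi$ and $\sqrt2|q_2|=\rho\cos\psi$, where $\rho=|q|$. Equation (3.7) becomes

$$\mathcal J=\frac{\rho^3\sin3\psi}{6\sqrt6}.$$

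At such a point, the derivatives along $q_{\pm1}$ and along the phase of $q_2$ vanish. Hence $|\nabla\mathcal J|=\rho^2/(2\sqrt6)$, and by invariance this holds everywhere.

The point of the closed cone $\mathcal J=0$ nearest to $q$ has norm at most $|q|$. The segment joining the two thus lies in the ball of radius $|q|$, and the mean-value theorem bounds its length from below. Since $(1+\mathcal P)/2$ does not increase norms, any twisted-up $\tilde h$ satisfies

$$|h(t)-\tilde h(t)|\ge\frac{2\sqrt6\,|\mathcal J(q(t))|}{|q(t)|^2}.\tag{A1}$$

Now take Eq. (3.6) with $A_m=A\,d^2_{m2}(\beta)$, and expand in $s=\sin(\beta/2)$ at fixed $t$:

$$\mathcal J=2s^2|q_2|^2\,{\rm Re}\big[A\big(e^{-i\sigma_0t}-e^{-i(2\sigma_1-\sigma_2)t}\big)\big]+O(s^4),\qquad|q|^2=2|q_2|^2+O(s^2).$$

We square Eq. (A1), average over the phase of $A$, and integrate over time using Fatou's lemma. The averaged $\int|h|^2dt$ tends to $|A|^2/\Gamma_2$. For the sky-averaged norm this gives

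$$\liminf_{\beta\to0}\frac{\|h-\tilde h\|^2}{s^4\,\|h\|^2}\ge12\,\Gamma_2\int_0^\infty\big|e^{-i\sigma_0t}-e^{-i(2\sigma_1-\sigma_2)t}\big|^2dt.\tag{A2}$$

For the Kerr spectrum of Table I, the right-hand side is approximately $0.11$. This floor applies to every choice of Euler angles and of coprecessing modes obeying Eq. (3.5).

## References

[1] R. Brito, A. Buonanno and V. Raymond, arXiv:1805.00293.

[2] A. Ghosh, R. Brito and A. Buonanno, arXiv:2104.01906.

[3] E. Maggio, H. O. Silva, A. Buonanno and A. Ghosh, arXiv:2212.09655.

[4] L. Pompili, E. Maggio, H. O. Silva and A. Buonanno, arXiv:2504.10130.

[5] L. Pompili et al., arXiv:2303.18039.

[6] A. Ramos-Buades et al., arXiv:2303.18046.

[7] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.19021.

[8] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2607.19293.

[9] L. Grimaldi, E. Maggio, L. Pompili and A. Buonanno, arXiv:2601.13173.

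[10] D. Chiaramello et al., arXiv:2511.19593.

[11] H. Estellés, A. Buonanno, R. Enficiaud, C. Foo and L. Pompili, arXiv:2506.19911.

[12] A. Gamboa et al., arXiv:2609.01568.

[13] C. Foo, A. Buonanno, H. Estellés and L. Pompili, arXiv:2611.11449.

[14] R. O'Shaughnessy, L. London, J. Healy and D. Shoemaker, arXiv:1209.3712.

[15] E. Hamilton, L. London and M. Hannam, arXiv:2301.06558.

[16] Y. Pan et al., arXiv:1307.6232; S. Babak, A. Taracchini and A. Buonanno, arXiv:1607.05661.

[17] T. Damour and A. Nagar, arXiv:1406.0401.

[18] H. Siegel, M. Isi and W. M. Farr, arXiv:2307.11975.

[19] H. Zhu et al., arXiv:2312.08588.

[20] C. Anselmo, C. Pacilio and D. Gerosa, arXiv:2512.05193.

[21] S. Marsat and J. G. Baker, arXiv:1806.10734; H. Estellés et al., arXiv:2105.05872.

[22] M. Boyle, L. E. Kidder, S. Ossokine and H. P. Pfeiffer, arXiv:1409.4431.

[23] E. Berti and A. Klein, arXiv:1408.1860.

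[24] E. Berti, V. Cardoso and C. M. Will, Phys. Rev. D **73**, 064030 (2006), arXiv:gr-qc/0512160.

[25] P. J. Olver, *Classical Invariant Theory* (Cambridge University Press, 1999).
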